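\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\1{\mathbf{1}}
\newcommand\eps{\varepsilon}

\title[Density of coalescing random walks]{Density of coalescing random walks in two and three dimensions beyond the Bramson--Griffeath law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

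\begin{abstract}
We prove that the density of coalescing random walks on $\Z^2$ has an asymptotic expansion to all orders in $1/\ln t$ with universal coefficients, and we compute its second term. On $\Z^3$ we prove two term asymptotics. The method is adapted from the Bogoliubov theory of the dilute Bose gas.
\end{abstract}

\maketitle

\section{Introduction}
One of the oldest problems on reacting particle systems is to find the density $\rho(t)$, at large times, of random walks that start from every site of $\Z^d$ and merge when they meet. By duality, $\rho(t)$ is also the probability that a given opinion in the voter model survives until time $t$. In one dimension the nearest neighbour model is exactly solvable (see \cite{PTZ} for recent results). No exact solution is known in higher dimensions.

In three dimensions, Bramson and Griffeath \cite{BG}, using a theorem of Sawyer \cite{Saw}, proved in 1980 that for the simple random walk with jump rate one
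\begin{equation}\label{eq:BG3}
\rho(t)=\frac{G}{t}\,(1+o(1))\qquad\text{as } t\to\infty,
\end{equation}
where $G$ is the Green function at the origin. Van den Berg and Kesten \cite{BK00,BK02} found a more robust proof, based on an approximate differential equation for $\rho$, which gives a relative error $t^{-\zeta}$ for some $\zeta>0$. For other transient graphs we refer to \cite{HLYZ}. A universal correction of relative order $t^{-1/2}$ is predicted by field theoretic methods \cite{WF}.

Two is the critical dimension of the problem. Here the result of \cite{BG} reads
\begin{equation}\label{eq:BG2}
\rho(t)=\frac{\ln t}{\pi t}\,(1+o(1))\qquad\text{as } t\to\infty.
\end{equation}
The best error bound we know of is due to Lukins, Tribe and Zaboronski \cite{LTZ}, and is essentially of relative order $(\ln t)^{-1/2}$. It does not determine the unit of time inside the logarithm, and it leaves room for a term $\ln\ln t/t$. The renormalization group calculations of Peliti \cite{Pel} and Lee \cite{Lee} suggest that the corrections form a series in $1/\ln t$. To our knowledge, no term beyond \eqref{eq:BG3} or \eqref{eq:BG2} has been established.

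It has been known since the work of Doi \cite{Doi} that such a system can be written as a Bose gas with a non-Hermitian interaction (see \cite{Hof} for a recent use). The second term of $\rho(t)$ then corresponds to the Lee--Huang--Yang term of the ground state energy. For the two-dimensional gas, Fournais, Napi\'orkowski, Reuvers and Solovej \cite{FNRS} obtained that term within the class of quasi-free states; the many-body result was proved later in \cite{FGJMO}. The idea of \cite{FNRS} is to subtract from the pair function the two-body scattering solution, cut off at a large scale set by the many-body problem. This replaces the interaction by a small logarithmic coupling and a counterterm. What remains is a simplified problem that can be solved explicitly, plus errors controlled by a priori estimates.

In this paper we carry this idea over to coalescing random walks. We make no quasi-free assumption, so we must also show that higher cumulants are small. For this we use a zero-free region of the generating function, which follows from negative dependence. In two dimensions the resulting scheme can be iterated to every order.

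The results are stated in Section \ref{sec:model}, and Section \ref{sec:known} collects known facts. Section \ref{sec:sim} outlines the proof and derives the simplified equation and the a priori estimates. The proofs are completed in Sections \ref{sec:2D} and \ref{sec:3D}.

\section{The model and main results}\label{sec:model}
Let $d\in\{2,3\}$. Let $p$ be a symmetric probability distribution on $\Z^d\setminus\{0\}$ whose support is finite and generates $\Z^d$. For each ordered pair of sites $(y,z)$, draw arrows from $y$ to $z$ at the times of an independent Poisson process of rate $p(z-y)$. A particle follows every arrow that leaves its site, and particles on the same site merge. Let $\eta_t(x)\in\{0,1\}$ be the occupation of $x$, with $\eta_0\equiv1$, and set
$$\rho(t)=\PP(\eta_t(0)=1).$$

We write $p_t(x)$ for the transition kernel of one walk and $Q=\sum_xp(x)xx^T$ for the covariance of a step. From now on we identify $\Z^d$ with $\Lambda=Q^{-1/2}\Z^d\subset\R^d$, so that steps have unit covariance; $\rho$ remains a density per site.

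The walk will enter through $\det Q$ and one more number, which plays the role of the scattering length. For $d=3$ this is $G=\int_0^\infty p_u(0)\,du$. For $d=2$ it is the time $t_0$ defined by
\begin{equation}\label{eq:t0}
4\pi\sqrt{\det Q}\int_0^tp_{2u}(0)\,du=\ln(t/t_0)+O(1/t).
\end{equation}

\begin{theorem}\label{thm:2D}
Let $d=2$. There are real numbers $c_0,c_1,c_2,\dots$, independent of $p$, such that for every $M\geq1$
$$\rho(t)=\frac{1}{2\pi\sqrt{\det Q}\;t}\Big(\ln(t/t_0)+\sum_{j=0}^{M-1}\frac{c_j}{\ln^j(t/t_0)}+O\big((\ln t)^{-M}\big)\Big)\qquad\text{as }t\to\infty.$$
The first of them is $c_0=-5/2$.
\end{theorem}

\begin{theorem}\label{thm:3D}
Let $d=3$. For every $\eps>0$,
$$\rho(t)=\frac Gt-\frac{8}{3\pi^{3/2}\sqrt{\det Q}}\;\frac1{t^{3/2}}+O(t^{-7/4+\eps})\qquad\text{as }t\to\infty.$$
\end{theorem}

\begin{remark}
For the simple random walk on $\Z^2$, the classical asymptotics $\int_0^\infty e^{-\lambda u}p_u(0)\,du=\pi^{-1}\ln(8/\lambda)+o(1)$ as $\lambda\to0$ give $t_0=e^{-\Gamma}/16$, where $\Gamma$ is Euler's constant. Thus
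$$\rho(t)=\frac{\ln t+4\ln2+\Gamma-\frac52}{\pi t}+O\Big(\frac1{t\ln t}\Big).$$
On $\Z^3$ the second term is $-8\sqrt3\,(\pi t)^{-3/2}$. The value of $c_0$ is consistent with Lee's one-loop amplitude in dimension $2-\eps$ \cite{Lee}. Our proof gives every $c_j$ by a finite recursion of Gaussian integrals. We do not evaluate these for $j\geq1$, and we do not claim that the series converges.
\end{remark}

Arratia \cite{Arr} showed that the particles are asymptotically Poissonian on the scale of their mean distance. On the larger scale $\sqrt t$ we find Gaussian fluctuations with a smaller variance than for a Poisson process.

\begin{theorem}\label{thm:CLT}
Let $d=2$ and let $\varphi\in C_c(\R^2)$ be real. As $t\to\infty$, the random variable $(\ln t)^{-1/2}\sum_{x\in\Lambda}(\eta_t(x)-\rho(t))\varphi(x/\sqrt t)$ converges in law to a centred Gaussian with variance
$$\frac1{2\pi}\int\varphi^2-\frac1{4\pi^2}\iint\varphi(x)\Phi(x-y)\varphi(y)\,dx\,dy,\qquad\Phi(x)=\int_0^1\frac{(1-u)^2}{u}e^{-|x|^2/4u}\,du.$$
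\end{theorem}

Theorems \ref{thm:2D} and \ref{thm:3D} carry over to other initial densities, and to annihilating walks, in which two particles that meet both disappear.

\begin{corollary}\label{cor:ann}
Let the sites initially be occupied independently with probability $\vartheta\in(0,1]$. Then the density of coalescing walks, and twice the density of annihilating walks, have the expansions of Theorems \ref{thm:2D} and \ref{thm:3D}.
\end{corollary}

The corollary is proved in Appendix \ref{app:cor}. To treat both dimensions together we set
$$
\begin{array}{llll}
\omega=2\pi\sqrt{\det Q},\quad&\ell(t)=\max\{4,\ln(t/t_0)\},\quad&\delta(t)=\ell^{-1/2}&\text{if }d=2,\\[2pt]
\omega=1,&\ell(t)=G,&\delta(t)=\min\{\tfrac12,t^{-1/6}\}\quad&\text{if }d=3.
\end{array}
$$
Constants $C,c>0$ may depend on $p$, on the number of points and on fixed exponents, but never on times or positions.

\section{Known results about the model}\label{sec:known}
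\subsection{Random walk estimates.} Let $g_u(x)=(2\pi u)^{-d/2}e^{-|x|^2/2u}$ and let $W_u$ be a walk started at $0$. We use the following standard bounds (see \cite[Chapter 2]{LL}), in which $k$ is arbitrary:
\begin{align}
&|p_u(x)-(\det Q)^{-1/2}g_u(x)|\leq Cu^{-1-d/2}\qquad(u\geq1),\label{eq:lclt}\\
&p_u(x)\leq C(1+u+|x|^2)^{-d/2},\qquad p_u(0)\geq c(1+u)^{-d/2},\label{eq:heat}\\
&\textstyle\sum_y|p_u(y+z)-p_u(y)|\leq C|z|u^{-1/2},\label{eq:grad}\\
&\textstyle\PP\big(\sup_{v\leq u}|W_v|\geq R\sqrt{1+u}\big)\leq C_kR^{-k}.\label{eq:tail}
\end{align}

\subsection{Negative dependence.} Fix $t$. Let $\xi^x_s$ be the set of sites $y$ such that the path of arrows starting from $y$ at time $t-s$ is at $x$ at time $t$. These sets are finite, they are disjoint for different $x$, and $\eta_t(x)=\1(\xi_t^x\neq\emptyset)$. As $s$ increases past an arrow from $y$ to $z$, the site $y$ takes over the membership of $z$. Thus each $\xi^x$ is a Markov chain, the voter model, with respect to the filtration of all arrows read backwards.

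The next lemma is a version of the correlation inequalities in \cite{Arr,BK00}. We need it for both signs, so we give the proof.

\begin{lemma}\label{lem:neg}
Let $f_x:\{0,1\}\to[0,\infty)$, for $x$ in a finite set, be all non-decreasing or all non-increasing. Then $\E\prod_xf_x(\eta_t(x))\leq\prod_x\E f_x(\eta_t(x))$.
\end{lemma}
\begin{proof}
The process $M^x_s=\E[f_x(\eta_t(x))\,|\,\xi^x_s]$ is a bounded non-negative martingale of finite variation. It is a monotone function of the set $\xi_s^x$, with the same direction of monotonicity for all $x$. At each arrow at most one set gains a site and at most one set loses a site. So at most two of the martingales jump at once, and if two do, they jump in opposite directions. By the product rule, $\prod_xM^x_s$ is a supermartingale.
\end{proof}

\subsection{The order of magnitude of the density.} The following bounds are from \cite{BG}. We recall the argument, since it applies to every $p$.

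\begin{lemma}\label{lem:rough}
For $t\geq1$ we have $c\,\ell/t\leq\rho(t)\leq C\ell/t$.
\end{lemma}
\begin{proof}
Let $\tau_x$ be the meeting time of two walks started at $0$ and $x$, and let $G_t(x)=\int_0^tp_{2u}(x)\,du$. The strong Markov property gives $G_t(x)\leq\PP(\tau_x\leq t)G_t(0)\leq G_{2t}(x)$. Hence $\E|\xi^0_t|^2=\sum_x\PP(\tau_x\leq t)\leq2t/G_t(0)$. Since $\E|\xi_t^0|=1$, the lower bound follows from the Cauchy--Schwarz inequality.

For the upper bound, let $k$ be the least integer with $k^d\geq2/\rho(t)$. Tile the lattice by cubes of $k^d$ sites and pair up the particles in each cube at time $t$, leaving at most one over. The density of pairs is at least $\rho(t)/4$. Each pair meets within time $k^2$ with probability at least $ck^{2-d}/\ell(k^2)$, so
$$\rho(t+k^2)\leq\rho(t)\big(1-ck^{2-d}/\ell(k^2)\big).$$
Therefore the non-increasing function $\rho$ spends a time at most $C2^j\ell(2^j)$ in $(2^{-j-1},2^{-j}]$. Summing over $j$ gives the claim.
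\end{proof}

\section{The simplified equation}\label{sec:sim}
\subsection{Outline of proof.} The density decreases at the rate at which neighbouring particles meet. The equation for $\rho$ therefore involves the pair correlation, whose equation involves three points, and so on. In the language of the Bose gas, $\rho$ is the condensate and the second cumulant is the pair function.

The second cumulant is not small at short distances: at coinciding points it equals $-\rho^2$. There it is close to $\rho^2(w_t-1)$, where
$$w_t(x)=1-G_t(x)/G_t(0)$$
is the scattering solution of two walks, cut off at distance $\sqrt t$. As in \cite{FNRS}, we split off this part. The hard-core condition then becomes an equation for the collision rate, with coupling constant $1/\ell$. Dropping three error terms leaves a linear equation that can be integrated.

To bound the errors we make the same subtraction in every cumulant. We use the resulting hierarchy twice. First we integrate it over a short time $\delta t$, in the spirit of \cite{BK00} and of the estimates on truncated correlation functions in \cite{DP}. Together with the zero-free region, this shows that the $n$-th cumulant gains a small factor for each additional point. We then integrate it from time $0$. In this form each substitution of the hierarchy into itself improves the precision.

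\subsection{The cumulant hierarchy.} For finitely supported $h:\Lambda\to\mathbb C$ let
$$Z_t(h)=\E\prod_x(1+h(x)\eta_t(x)),\qquad\partial_x=\partial/\partial h(x).$$
For $x=(x_1,\dots,x_n)\in\Lambda^n$ we define, with all derivatives taken at $h=0$,
\begin{gather*}
\rho_n(t,x)=\partial_{x_1}\cdots\partial_{x_n}Z_t,\qquad\kappa_n(t,x)=\partial_{x_1}\cdots\partial_{x_n}\ln Z_t,\\
J_n(t,x)=\partial_{x_2}\cdots\partial_{x_n}\Big(Z_t^{-1}\sum_ep(e)\,\partial_{x_1}\partial_{x_1+e}Z_t\Big).
\end{gather*}
Thus $\rho_n$ is the probability that $x_1,\dots,x_n$ are occupied if these sites are distinct, and it is zero otherwise. All these functions are translation invariant.

We write $f^{(i)}(x)$ for $f$ evaluated at $x_i$ followed by the other points, and $f^{(ij)}(x)$ for $f$ evaluated at $x_i$ followed by the points other than $x_i,x_j$. For a sequence of functions $f_n$ of $n$ points we put
$$(f\star f)_n(x)=\sum_{I\subset\{2,\dots,n\}}f_{|I|+1}(x_1,x_I)\,f_{n-|I|}(x_1,x_{I^c}),\qquad x^+=(x_1,x_1,x_2,\dots,x_n),$$
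where $I^c=\{2,\dots,n\}\setminus I$. Finally, $L$ is the generator of independent walks in all variables, and $P_u=e^{uL}$.

\begin{lemma}\label{lem:hier}
For $n\geq1$ and all $x\in\Lambda^n$,
\begin{align}
(\partial_t-L)\kappa_n&=-\sum_iJ_n^{(i)}-2\sum_{i<j}\1(x_i=x_j)J_{n-1}^{(ij)},\label{eq:hier}\\
\kappa_{n+1}(t,x^+)&=-(\kappa\star\kappa)_n(t,x).\label{eq:core}
\end{align}
\end{lemma}
\begin{proof}
Let $f=\prod_x(1+h(x)\eta(x))$. Checking the possible values of $\eta(y)$ and $\eta(z)$, one sees that an arrow from $y$ to $z$ changes $f$ by $(h(z)-h(y))\partial_yf-(h(z)+h(z)^2)\partial_y\partial_zf$. Hence
\begin{equation}\label{eq:Z}
\partial_tZ_t=\sum_y(Lh)(y)\,\partial_yZ_t-\sum_z\big(h(z)+h(z)^2\big)\sum_ep(e)\,\partial_z\partial_{z+e}Z_t.
\end{equation}
Dividing by $Z_t$ and differentiating gives \eqref{eq:hier}. Since $\partial_{x_1}^2Z_t=0$, we have $\partial_{x_1}^2\ln Z_t=-(\partial_{x_1}\ln Z_t)^2$. Differentiating this gives \eqref{eq:core}.
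\end{proof}

\subsection{Derivation of the simplified equation.} We rescale by setting
$$K_n=(\omega t)^n\kappa_n,\qquad S_n=t(\omega t)^nJ_n.$$
In particular $K_1=\omega t\rho$ and $S_1=-\omega t^2\rho'$. For $X\in\Lambda^N$, a function $f$ of $N$ points and a function $g$ of $N-1$ points, define
\begin{align*}
\cH f(t,X)&=\sum_i\int_0^t\Big(\frac st\Big)^NP_{t-s}\big[f^{(i)}(s)\big](X)\,\frac{ds}s,\\
\cM g(t,X)&=2\omega\sum_{i<j}\int_0^t\Big(\frac st\Big)^NP_{t-s}\big[\1(y_i=y_j)g^{(ij)}(s,y)\big](X)\,ds.
\end{align*}
For $N=1$ the second sum is empty. At $X=x^+$, the term $(i,j)=(1,2)$ of $\cM$ describes two walks that start together and meet again. We call it the \emph{singular} term. Freezing $(s/t)^Ng$ in it at the point $(t,x)$ gives $2\omega G_t(0)g\approx\ell g$, which is the contribution of the scattering solution. We subtract it and set
$$\cH^+f(t,x)=\cH f(t,x^+),\qquad\cM^+g(t,x)=\cM g(t,x^+)-\ell(t)g(t,x).$$
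A similar separation of repeated collisions of one pair is used for point interactions in the plane \cite{DR}.

The \emph{short} operators $\cH_\delta,\cM_\delta,\cH_\delta^+,\cM_\delta^+$ are defined in the same way, with $(s/t)^N$ replaced by $(t/s)^N\1(s\geq t-\delta t)$. Duhamel's formula for \eqref{eq:hier} on $[t-\delta t,t]$ gives the first of the following identities. The second is the first one for $n+1$ points, evaluated at $x^+$ and combined with \eqref{eq:core}:
\begin{align}
K_n&=R_n-\cH_\delta S_n-\cM_\delta S_{n-1},\qquad R_n(t):=(\omega t)^nP_{\delta t}\,\kappa_n(t-\delta t),\label{eq:S1}\\
\ell S_n&=(K\star K)_n+R_{n+1}(t,x^+)-\cM_\delta^+S_n-\cH_\delta^+S_{n+1}.\label{eq:S2}
\end{align}

For long times we include a damping term. Equation \eqref{eq:hier} can be written as
$$(t\partial_t-tL+n)K_n=-\sum_i(S_n-2K_n)^{(i)}-2\omega t\sum_{i<j}\1(x_i=x_j)S_{n-1}^{(ij)},$$
so that $K_n=-\cH(S_n-2K_n)-\cM S_{n-1}$. We introduce
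$$A_n=K_n-\ell\,\1(n=1),\qquad E_n=S_n-2K_n+\ell\,\1(n=1).$$
Then $S_n=\ell\,\1(n=1)+2A_n+E_n$ and $(K\star K)_n=(A\star A)_n+2\ell A_n+\ell^2\1(n=1)$. Using \eqref{eq:core} as before, we obtain the exact system
\begin{align}
A_n&=(\cH\ell-\ell)\1(n=1)-\cH E_n-\cM S_{n-1},\label{eq:L1}\\
\ell E_n&=(A\star A)_n-\cM^+S_n-\cH^+E_{n+1}.\label{eq:L2}
\end{align}

The \emph{simplified equation} is
$$(tK^{\rm sim})'=B(t),\qquad B(t):=\ell+\cM^+1=2\omega\int_0^t\Big(1-\frac ut\Big)^2p_{2u}(0)\,du,$$
with solution $K^{\rm sim}(t)=t^{-1}\int_0^tB$. It is related to the true density as follows.

\begin{lemma}\label{lem:sim}
With $\cR_1=A_1^2$, $\cR_2=\ell\,\cM^+1-\cM^+S_1$ and $\cR_3=-\cH^+E_2$ we have
$$K_1(t)=K^{\rm sim}(t)-\frac1t\int_0^t\frac{\cR_1+\cR_2+\cR_3}{\ell}\,ds.$$
\end{lemma}
\begin{proof}
We have $(tK_1)'=2K_1-S_1=\ell-E_1$. Insert \eqref{eq:L2} for $n=1$ and integrate.
\end{proof}

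\subsection{A priori estimates.} The first estimate is the source of all smallness of the cumulants.

\begin{proposition}\label{prop:zero}
For all $n\geq1$, $t>0$ and $x\in\Lambda^n$ we have $|K_n|\leq C\ell^n$ and $|S_n|\leq C\ell^{n+1}$. For $n\geq2$,
$$|R_n|\leq C\ell^{3n/4}\quad\text{if }d=2,\qquad|R_n|\leq C(1+t)^{-n/8}\quad\text{if }d=3.$$
\end{proposition}
\begin{proof}
Lemma \ref{lem:neg} gives $\rho_m\leq\rho^m$. The functions $\kappa_n$ and $J_n$ are linear combinations of products of the $\rho_m$, with $n$ and $n+1$ points in total, respectively. So the first two bounds follow from Lemma \ref{lem:rough}.

For complex $h$ let $q=|1+h|^2-1\geq-1$, with positive and negative parts $q_\pm$. By the Cauchy--Schwarz inequality and both cases of Lemma \ref{lem:neg},
$$|Z_t(h)|\leq\E\prod_x(1+q(x)\eta_t(x))^{1/2}\leq Z_t(q_+)^{1/2}Z_t(-q_-)^{1/2}\leq e^{\frac\rho2\sum q}.$$
Thus $\widetilde Z(h)=Z_t(h)e^{-\rho\sum h}$ satisfies $|\widetilde Z(h)|\leq e^{\rho\|h\|_2^2/2}$ and $\widetilde Z(0)=1$. By the Schwarz lemma, $|\widetilde Z(h)-1|\leq3\sqrt\rho\,\|h\|_2$ when $\sqrt\rho\,\|h\|_2\leq1$. Hence $\ln\widetilde Z$ is analytic and bounded by $1$ for $\sqrt\rho\,\|h\|_2\leq1/6$. Cauchy's estimate for $h=\sum_iz_ih_i$ gives, for $n\geq2$,
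$$\Big|\sum_x\kappa_n(t,x)\prod_{i=1}^nh_i(x_i)\Big|\leq(6n)^n\prod_{i=1}^n\sqrt{\rho(t)}\,\|h_i\|_2.$$
This extends to summable $h_i$ because $\kappa_n$ is bounded. We use it at time $t-\delta t$ with $h_i=p_{\delta t}(x_i-\cdot)$, for which $\|h_i\|_2^2=p_{2\delta t}(0)$. The result is $|R_n|\leq C(\ell\,t\,(\delta t)^{-d/2})^{n/2}$, which is the claim for $t\geq1$. For $t\leq1$, $R_n$ is bounded.
\end{proof}

The second estimate says that the collision rate varies slowly when the points are far apart. Let
$$D=D(t,x)=1+\min\Big\{\sqrt t,\ \min_{i\neq j}|x_i-x_j|\Big\},$$
with $D=1+\sqrt t$ for $n=1$. Deleting points from $x$ can only increase $D$.

\begin{lemma}\label{lem:reg}
Let $\frac12<\theta<1$ and $k\geq1$. For $0\leq u<t$, $x,z\in\Lambda^n$, $U\geq1$ and $r=1+u+|z|^2$, the function $f=S_n$ satisfies
\begin{align}
|f(t-u,x+z)-f(t,x)|&\leq C\ell^{C_n}\big[(r/U)^{1/2}+(U/D^2)^k\big],\label{eq:reg1}\\
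|f(t-u,x+z)+f(t-u,x-z)-2f(t,x)|&\leq C\ell^{C_n}\big[(r/U)^{\theta}+(U/D^2)^k\big].\label{eq:reg2}
\end{align}
\end{lemma}
The proof is given in Appendix \ref{app:reg}.

We also record a form of the operators that is convenient for estimates. Each term of $\cH$ or $\cM$, evaluated at $X=x$ or $X=x^+$, equals
\begin{equation}\label{eq:term}
\int_0^tw\,\mu_u\,\E f(t-u,Y_u)\,du.
\end{equation}
Here $w=(1-u/t)^m$ for an integer $m\geq0$, or $w=(1-u/t)^{-m}\1(u\leq\delta t)$ for a short operator. For $\cH$ we have $\mu_u=1/t$, and the components of $Y_u$ are independent walks started at the points of $X$. For $\cM$ we have $\mu_u=2\omega p_{2u}(X_i-X_j)$, and the walks from $X_i$ and $X_j$ are replaced by one point with law $p_u(X_i-\cdot)p_u(X_j-\cdot)/p_{2u}(X_i-X_j)$.

Of any two components $Y',Y''$ of $Y_u$, at least one is a free walk. So \eqref{eq:heat} gives
\begin{equation}\label{eq:Y}
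\sup_y\PP(Y'-Y''=y)\leq Cu^{-d/2}.
\end{equation}
It also gives
\begin{equation}\label{eq:mu}
\mu_u\leq C(u+D(t,x)^2)^{-d/2}\qquad\text{for the non-singular terms of }\cM.
\end{equation}
In the singular term, $\mu_u=2\omega p_{2u}(0)$, the vector $Y_u-x$ is symmetric, and its law is at most $C$ times that of $n$ free walks. We denote by $\cT f$ the expression \eqref{eq:term}, with $\ell f$ subtracted if the term is singular.

\subsection{Solution of the simplified equation.}
\begin{lemma}\label{lem:solve}
As $t\to\infty$,
\begin{align*}
K^{\rm sim}(t)&=\ell-\tfrac52+o(1)&&\text{if }d=2,\\
K^{\rm sim}(t)&=G-\frac{8}{3\pi^{3/2}\sqrt{\det Q}}\,t^{-1/2}+O(t^{-1}\ln t)&&\text{if }d=3.
\end{align*}
\end{lemma}
\begin{proof}
For $d=2$, \eqref{eq:t0} and \eqref{eq:lclt} give
$$B(t)=\ell+\int_0^1\frac{(1-v)^2-1}{v}\,dv+o(1)=\ell-\tfrac32+o(1).$$
Moreover $t^{-1}\int_0^t\ell=\ell-1+O(1/t)$.

For $d=3$ we have $2p_{2u}(0)=\beta u^{-3/2}+O(u^{-5/2})$ with $\beta=(4\pi^{3/2}\sqrt{\det Q})^{-1}$. Hence
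$$G-B(t)=\frac{\beta}{\sqrt t}\int_0^\infty\frac{1-(1-v)_+^2}{v^{3/2}}\,dv+O(1/t)=\frac{16\beta}{3\sqrt t}+O(1/t).$$
Averaging over $[0,t]$ doubles the coefficient of $t^{-1/2}$.
\end{proof}

\section{Expansion in two dimensions - proof of Theorems \ref{thm:2D} and \ref{thm:CLT}}\label{sec:2D}
In this section $d=2$. We first bound the operators, then use the short identities to obtain preliminary bounds, and finally iterate \eqref{eq:L1} and \eqref{eq:L2}.

\subsection{Estimates on the operators.} Let $\cG_k(t)=\{x:D(t,x)\geq\sqrt t\,\ell^{-k}\}$. We write $f\prec\ell^a$ if $|f|\leq C\ell^C$ for all $t>0$ and all $x$, and
$$\sup_{x\in\cG_k(t)}|f(t,x)|=O(\ell^{a+\sigma})\qquad\text{for all }k,\sigma>0.$$
Such bounds can be multiplied, also when the factors depend on subsets of the points.

We call $f$ \emph{slowly varying} if for all $k,M$ there is a $k'$ such that, for large $t$,
$$|f(t-u,x+z)-f(t,x)|\leq\ell^{-M}\qquad\text{whenever }x\in\cG_k(t),\ u\geq0,\ u+|z|^2\leq t\ell^{-k'}.$$
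Taking $U=t\ell^{-k'/2}$ in \eqref{eq:reg1} shows that every $S_n$ is slowly varying.

\begin{lemma}\label{lem:op2}
Let $f\prec\ell^a$, and let $f$ be slowly varying if $\cT$ is singular. Then $\cT f\prec\ell^a$. For the terms of $\cH_\delta$ and $\cH^+_\delta$ we have $\cT f\prec\ell^{a-1/2}$.
\end{lemma}
\begin{proof}
The global bound follows from $\int_0^t\mu_u\,du\leq C\ell$. Fix $k$ and $M$, and let $x\in\cG_k(t)$. Let $\chi=1$ in the singular case and $\chi=0$ otherwise. We claim that, with $\eps=\ell^{-k_1}$ and any sufficiently large $k_1$,
\begin{equation}\label{eq:trunc}
\cT f(t,x)=\int_{\eps t}^{(1-\eps)t}\mu_u\big(w\,\E f(t-u,Y_u)-\chi f(t,x)\big)\,du+O(\ell^{-M}).
\end{equation}
By \eqref{eq:t0} this holds if the integral is taken over $[0,t]$. On $[(1-\eps)t,t]$ we have $\mu_u\leq C/t$. In the non-singular case $\mu_u\leq C\ell^{2k}/t$ on $[0,\eps t]$, by \eqref{eq:mu}. These intervals thus contribute $O(\ell^{C+2k-k_1})$.

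In the singular case, take $k'$ from the definition of slow variation for the accuracy $\ell^{-M-1}$. For $u\leq\eps t$ we have $|w-1|\leq C\eps$ and $\PP(u+|Y_u-x|^2>t\ell^{-k'})\leq C\ell^{k'-k_1}$. So the bracket in \eqref{eq:trunc} is $O(\ell^{-M-1})$ on $[0,\eps t]$. This proves the claim.

On the remaining interval, $\mu_u\leq C/u$ has integral $O(\ln\ell)$, and $\ell(t-u)=\ell(t)+O(\ln\ell)$. By \eqref{eq:Y},
\begin{equation}\label{eq:bad}
\PP(Y_u\notin\cG_{k_2}(t))\leq C\ell^{k_1-2k_2},
\end{equation}
so this event contributes $O(\ell^{-M})$ if $k_2$ is large. Off this event $Y_u\in\cG_{k_2+1}(t-u)$, where $f=O(\ell^{a+\sigma})$. This gives the first statement. For the second we use $\int w\mu_u\,du\leq C\delta$.
\end{proof}

\subsection{Preliminary bounds on the cumulants.}
\begin{proposition}\label{prop:pre}
For all $n\geq1$ we have $A_n,E_n\prec\ell^{7n/8}$.
\end{proposition}
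\begin{proof}
We show by induction on $m=-1,-\frac12,0,\frac12,\dots$ that
\begin{equation}\label{eq:ind}
S_n\prec\ell^{\,n-b_n}\quad\text{for all }n\geq1,\qquad b_n=\min\{(n-1)/4,\ m\}.
\end{equation}
For $m=-1$ this is Proposition \ref{prop:zero}. Assume \eqref{eq:ind}, and let $b_n'$ be $b_n$ with $m+\frac12$ in place of $m$.

For $n\geq2$, the three terms on the right of \eqref{eq:S1} improve on $\ell^n$ by the exponents $n/4$, $b_n+\frac12$ and $b_{n-1}+1$. Each of these is at least $b_n'$. Together with $|K_n|\leq C\ell^n$, this gives
$$K_n\prec\ell^{\,n-\max\{b_n',0\}}\qquad\text{for all }n\geq1.$$
If $i+j=n+1$, then $\max\{b_i',0\}+\max\{b_j',0\}\geq b_n'$. So the four terms on the right of \eqref{eq:S2} improve on $\ell^{n+1}$ by the exponents $b_n'$, $(n+1)/4$, $b_n+1$ and $b_{n+1}+\frac12$. Each is at least $b_n'$, and dividing by $\ell$ completes the induction.

It follows that $K_n,S_n\prec\ell^{(3n+1)/4}$ for all $n$, which proves the proposition for $n\geq2$. For $n=1$, equation \eqref{eq:S2} now gives $\ell S_1-K_1^2\prec\ell^{3/2}$. Since $K_1\geq c\ell$ for $t\geq1$ by Lemma \ref{lem:rough},
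$$\Big(\frac1\rho\Big)'=\frac{\omega S_1}{K_1^2}=\frac\omega\ell\big(1+O(\ell^{-1/2+\sigma})\big).$$
Integration yields $K_1-\ell\prec\ell^{1/2}$, and then $S_1-\ell\prec\ell^{1/2}$. Thus $A_1,E_1\prec\ell^{1/2}$.
\end{proof}

\subsection{Expansion to all orders.} For $x\in(\R^2)^n$ let $\Delta(x)=\min\{1,\min_{i\neq j}|x_i-x_j|\}$. A \emph{profile} is a function $F(t,x)$ of $t>0$ and of $n$ distinct points of $\R^2$ with the following properties. It is translation invariant, $F(\lambda^2t,\lambda x)=F(t,x)$ for $\lambda>0$, and for some $C,\nu>0$ and all $t,t'\in[\frac12,2]$,
\begin{equation}\label{eq:profile}
\begin{aligned}
|F(t,x)|&\leq C(1+|\ln\Delta(x)|)^C,\\
|F(t,x)-F(t',x')|&\leq C(|t-t'|+|x-x'|)^\nu\min\{\Delta(x),\Delta(x')\}^{-C}.
\end{aligned}
\end{equation}
We extend profiles by zero to coinciding points. Their restrictions to $\Lambda^n$ are slowly varying and satisfy $F\prec1$. Sums and products of profiles are profiles, and a profile of one point is a constant.

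\begin{lemma}\label{lem:profile}
Let $F$ be a profile, $j\in\Z$, and let $\cT$ be a term of $\cH$, $\cH^+$, $\cM$ or $\cM^+$. There are profiles $F_0,F_1,\dots$, independent of $p$, such that for every $M\geq1$
$$\cT(\ell^jF)-\sum_{i<M}\ell^{j-i}F_i\prec\ell^{j-M}.$$
\end{lemma}
The proof, with the explicit formula \eqref{eq:Fi} for $F_i$, is given in Appendix \ref{app:profile}.

We write $f\in\cE(q,a)$ if $f-\sum_{j\leq q}\ell^jF_j\prec\ell^a$ for a finite sum over integers $j$, with profiles $F_j$ that do not depend on $p$. These classes obey two rules.
\begin{enumerate}
\item The operators $\cH$, $\cH^+$ and $\cM$ preserve $\cE(q,a)$, and so does $\cM^+$ on slowly varying functions.
\item If $f\in\cE(q,a)$, $f\prec\ell^b$, $f'\in\cE(q',a')$ and $f'\prec\ell^{b'}$, with $a\leq b$, then $ff'\in\cE(q+q',\max\{a+b',a'+b\})$.
\end{enumerate}
For (1), apply Lemma \ref{lem:profile} to the finite sum and Lemma \ref{lem:op2} to the remainder, which is slowly varying if $f$ is. For (2), let $\tilde f,\tilde f'$ be the finite sums. Then $ff'-\tilde f\tilde f'=(f-\tilde f)f'+\tilde f(f'-\tilde f')$ and $\tilde f\prec\ell^b$.

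\begin{proposition}\label{prop:all}
Let $q_1=0$ and $q_n=1$ for $n\geq2$. For all $n\geq1$ and all integers $k\geq0$,
$$A_n,\ E_n\in\cE\big(q_n,(7n-k)/8\big).$$
\end{proposition}
\begin{proof}
For $k=0$ this is Proposition \ref{prop:pre}, with empty sums. Assume the claim for some $k$ and all $n$. Then $S_n\in\cE(1,(7n-k)/8)$ for all $n$.

Each product in $(A\star A)_n$ has factors $A_i$ and $A_j$ with $i+j=n+1$. By rule (2) and Proposition \ref{prop:pre}, it lies in $\cE(q_n+1,(7n+7-k)/8)$. By rule (1), $\cM^+S_n$ and $\cH^+E_{n+1}$ lie in the same class. Dividing \eqref{eq:L2} by $\ell$, we get
$$E_n\in\cE\big(q_n,(7n-k-1)/8\big).$$

We insert this into \eqref{eq:L1}. For $n=1$ we have $\cH\ell-\ell=-1+O(1/t)$, and for $n\geq2$ we have $\cM S_{n-1}\in\cE(1,(7n-7-k)/8)$. Hence $A_n$ lies in the same class as $E_n$, which completes the induction.
\end{proof}

\subsection{Estimates on the remaining error terms.}
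\begin{proof}[Proof of Theorem \ref{thm:2D}]
By Proposition \ref{prop:all}, $A_1=\omega t\rho-\ell$ agrees, up to any power of $1/\ell$, with a polynomial in $1/\ell$ whose coefficients do not depend on $p$. The coefficients of an asymptotic series are unique, so this proves the expansion.

It remains to find $c_0$. The same proposition gives $A_1,E_1,S_1-\ell\prec1$, and $A_n,E_n,S_n\prec\ell$ for $n\geq2$. Since $(A\star A)_2=2A_1A_2$, equation \eqref{eq:L2} for $n=2$ yields $E_2\prec1$. Thus $\cR_1,\cR_3\prec1$. Furthermore,
$$\cR_2=-\cM^+(S_1-\ell)+2\omega\int_0^t\Big(1-\frac ut\Big)^2p_{2u}(0)\big(\ell(t)-\ell(t-u)\big)\,du\prec1,$$
by Lemma \ref{lem:op2} and the bound $0\leq\ell(t)-\ell(t-u)\leq|\ln(1-u/t)|$. Lemmas \ref{lem:sim} and \ref{lem:solve} now give $K_1=\ell-\frac52+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Since $E_2\prec1$ and $S_1-\ell\prec1$, equation \eqref{eq:L1} gives $K_2+\cM\ell\prec1$. By Lemma \ref{lem:profile} and \eqref{eq:Fi}, therefore,
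\begin{equation}\label{eq:K2}
K_2(t,x)+\ell\,\Phi\big((x_1-x_2)/\sqrt t\big)\prec1.
\end{equation}
Let $\varphi_t=\varphi(\cdot/\sqrt t)$. The cumulant generating function of $\sum_x\eta_t(x)\varphi_t(x)$ is $z\mapsto\ln Z_t(e^{z\varphi_t}-1)$. Each cumulant is thus a finite linear combination of sums
$$(\omega t)^{-n}\sum_xK_n(t,x)\prod_i\varphi_t(x_i)^{m_i},\qquad m_i\geq1.$$
Such a sum has $O(t^n)$ terms, of which $O(t^n\ell^{-2k})$ lie outside $\cG_k(t)$. Since $K_n\prec\ell$, it is $O(\ell^{1+\sigma})$. So after normalization the cumulants of order three and higher tend to zero.

The variance equals $\rho\sum_x\varphi_t(x)^2+\sum_x\kappa_2(t,x)\varphi_t(x_1)\varphi_t(x_2)$. The lattice $\Lambda$ has $\omega/2\pi$ points per unit area, so \eqref{eq:K2} gives the stated limit.
\end{proof}

\section{Expansion in three dimensions - proof of Theorem \ref{thm:3D}}\label{sec:3D}
In this section $d=3$ and $\ell=G$. The small parameter is now $1/D$, and the notation $f=O(D^{-a})$ refers to a bound for all $t>0$ and all $x$.

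\subsection{Estimates on the operators.}
\begin{lemma}\label{lem:op3}
Let $f=O(D^{-a})$ with $0\leq a\leq\frac32$.
\begin{enumerate}
\item $\cH f$ and $\cH^+f$ are $O(D^{-a})$, while $\cH_\delta f$ and $\cH_\delta^+f$ are $O(D^{-a-1/12})$.
\item $\cM f$ and $\cM_\delta f$ are $O(D^{-a-1})$.
\item If $f$ satisfies \eqref{eq:reg2} for all $\theta$ and $k$, then $\cM^+f=O(D^{-b})$ for every $b<1+a/2$, and $\cM_\delta^+f=O(D^{-a-1/12})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\int_0^t\mu_u\,du\leq C$, we may assume that $D$, and hence $t$, is large. By \eqref{eq:Y},
\begin{equation}\label{eq:avg}
\E|f(t-u,Y_u)|\leq C\big(u^{-a/2}+(t-u)^{-a/2}\big).
\end{equation}
Integrating against $du/t$ gives $Ct^{-a/2}$ on $[0,t]$ and $C\delta^{1-a/2}t^{-a/2}$ on $[0,\delta t]$. As $\delta^{1/4}\leq CD^{-1/12}$, this proves (1). Integrating against the bound \eqref{eq:mu} gives $CD^{-a-1}$. This proves (2), and it covers the non-singular terms in (3).

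The singular term is
$$\cT f=\int_0^tw\mu_u\big(\E f(t-u,Y_u)-f(t,x)\big)\,du+\Big(\int_0^tw\mu_u\,du-G\Big)f(t,x),$$
with $\mu_u\leq C(1+u)^{-3/2}$ and $\int_0^\infty\mu_u\,du=G$. The last bracket is $O(t^{-1/2})$ for the long operator and $O((\delta t)^{-1/2})=O(D^{-5/6})$ for the short one. Both bounds are sufficient.

To estimate the first integral, let $U=D^{2-\sigma}$ with $\sigma>0$ small. By \eqref{eq:avg}, the range $u\geq U$ contributes $O(U^{-(1+a)/2})$. For $u\leq U$ we have
$$|\E f(t-u,Y_u)-f(t,x)|\leq C\min\Big\{D^{-a},\Big(\frac{1+u}U\Big)^\theta\Big\}\leq CD^{-a(1-\frac1{2\theta})}\Big(\frac{1+u}U\Big)^{1/2}.$$
The first bound in the minimum holds because, by \eqref{eq:tail}, $D(t-u,Y_u)\geq D/2$ except with a probability smaller than any power of $1/D$. The second follows from \eqref{eq:reg2} with $k$ large, the symmetry of $Y_u-x$, and $\E|Y_u-x|^2\leq Cu$.

So the range $u\leq U$ contributes $O(D^{-a(1-1/(2\theta))}U^{-1/2}\ln U)$. Taking $\theta$ close to $1$ and $\sigma$ small, we obtain any exponent $b<1+a/2$. Since $1+a/2>a+\frac1{12}$, this proves (3).
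\end{proof}

\subsection{Preliminary bounds on the cumulants.} We follow the proof of Proposition \ref{prop:pre}. We claim that for $m=0,\frac1{12},\frac2{12},\dots,\frac32$,
$$K_n,S_n=O(D^{-b_n})\quad\text{for all }n\geq1,\qquad b_n=\min\{(n-1)/4,\ m\}.$$
For $m=0$ this is Proposition \ref{prop:zero}. Assume it for some $m<\frac32$, and let $b_n'$ correspond to $m+\frac1{12}$.

For $n\geq2$ the terms on the right of \eqref{eq:S1} decay with the exponents $n/4$, $b_n+\frac1{12}$ and $b_{n-1}+1$. So $K_n=O(D^{-b_n'})$, and this is also true for $n=1$. Since $b_i'+b_j'\geq b_n'$ for $i+j=n+1$, the terms on the right of \eqref{eq:S2} decay with the exponents $b_n'$, $(n+1)/4$, $b_n+\frac1{12}$ and $b_{n+1}+\frac1{12}$. So $S_n=O(D^{-b_n'})$, and the claim follows.

For $n=1$, equation \eqref{eq:S2} gives $GS_1=K_1^2+O(t^{-1/24})$. By Lemma \ref{lem:rough}, $(1/\rho)'=S_1/K_1^2=1/G+O(t^{-1/24})$ for $t\geq1$. Hence $K_1$ and $S_1$ both equal $G+O(t^{-1/24})$. Altogether,
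\begin{equation}\label{eq:pre3}
A_n,E_n=O(D^{-1/12})\quad\text{for all }n\geq1,\qquad E_n=O(D^{-3/2})\quad\text{for }n\geq7.
\end{equation}

\subsection{Estimates on the remaining error terms.} Suppose that all $A_n$ and $E_n$ are $O(D^{-a})$ for some $0<a<1$, and let $0<b<\min\{2a,1\}$. In \eqref{eq:L2} the products are $O(D^{-2a})$, and $\cM^+S_n=O(D^{-b})$ because $S_n$ is bounded. Starting from \eqref{eq:pre3} and using \eqref{eq:L2} for $n=6,5,\dots,1$, we find $E_n=O(D^{-b})$ for all $n$. Since $\cH\ell=\ell$ for $n=1$, equation \eqref{eq:L1} then gives $A_n=O(D^{-b})$.

Repeating this step, starting from $a=\frac1{12}$, we obtain
$$A_n,E_n=O(D^{-a})\qquad\text{for all }n\geq1\text{ and all }a<1.$$
The same bound therefore holds for $S_1-G$, and for $S_n$ with $n\geq2$.

Now let $b<\frac32$. By Lemma \ref{lem:op3}, $\cM^+S_n=O(D^{-b})$ for $n\geq2$. Using \eqref{eq:L2} once more for $n=6,\dots,2$, we get $E_2=O(D^{-b})$. Consequently
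$$\cR_1=A_1^2,\qquad\cR_2=-\cM^+(S_1-G),\qquad\cR_3=-\cH^+E_2$$
are all $O((1+t)^{-b/2})$. Lemma \ref{lem:sim} gives $t\rho(t)=K^{\rm sim}(t)+O(t^{-b/2})$, and Theorem \ref{thm:3D} follows from Lemma \ref{lem:solve}.\qed

\appendix
\section{Proof of Lemma \ref{lem:reg}}\label{app:reg}
For a function bounded by a power of $\ell$, both estimates are trivial unless
$$C_0r\leq U\leq D^2/C_0,$$
where $C_0$ is a large constant. We assume this; in particular $U\leq t/2$.

Among such functions, the pair of estimates is preserved by sums and products. For \eqref{eq:reg2} this follows from
$$f_+g_++f_-g_--2fg=f(g_++g_--2g)+g(f_++f_--2f)+\sum_\pm(f_\pm-f)(g_\pm-g),$$
where $f_\pm=f(t-u,x\pm z)$. It therefore suffices to treat the factors from which $S_n$ is built. These have the form $t^m\rho_m(t,X)$, where $X$ consists of some of the points of $x$, possibly including $x_1$ together with a neighbour $x_1+e$. By translation invariance we may replace $z_i$ by $z_i-z_1$, so that this pair is not moved. Replacing the prefactor $(t-u)^m$ by $t^m$ costs only $O(\ell^mr/U)$.

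Let $P^\dagger_v$ be the semigroup of $m$ independent walks, killed when any two meet. Differentiating \eqref{eq:Z} at distinct points and using Duhamel's formula, we get for $t-U\leq t'\leq t$
\begin{equation}\label{eq:killed}
\rho_m(t')=P^\dagger_{t'-t+U}\,\rho_m(t-U)-\int_{t-U}^{t'}P^\dagger_{t'-s}V(s)\,ds,
\end{equation}
where $V(s,y)=\sum_{i,e}p(e)\rho_{m+1}(s,(y,y_i+e))$. Here $\rho_m(t-U)\leq C(\ell/t)^m$ and $V\leq C(\ell/t)^{m+1}$.

Let $\widetilde P_v$ be the semigroup in which only a meeting of the two walks from $x_1$ and $x_1+e$ kills. If $X$ contains no such pair, let $\widetilde P_v=P_v$. All other distances between the points of $X$, or of $X\pm z$, are at least $D/2$. By \eqref{eq:tail}, replacing $P^\dagger$ by $\widetilde P$ in \eqref{eq:killed} changes $t^m\rho_m$ at these points by $O(\ell^{m+1}(U/D^2)^k)$.

We now compare the kernels $\widetilde P_{v-u}(X\pm z,\cdot)$ and $\widetilde P_v(X,\cdot)$ for $v\geq2r$. The semigroup is self-adjoint and dominated by the free one. So the spectral theorem gives
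$$\|\widetilde P_{v-u}(X,\cdot)-\widetilde P_v(X,\cdot)\|_2\leq C\frac uv\,\|\widetilde P_{v/4}(X,\cdot)\|_2\leq C\frac rv\,v^{-md/4}.$$
We use the Cauchy--Schwarz inequality in a ball of radius $R\sqrt v$ and \eqref{eq:tail} outside it. The $\|\cdot\|_1$ norm of the difference is then at most $CR^{md/2}r/v+C_jR^{-j}$ for any $j$. Optimizing in $R$, with $j$ large, gives $C(r/v)^\theta$.

The shifts by $\pm z$ act only on free walks. By \eqref{eq:grad}, their first differences have $\|\cdot\|_1$ norm at most $C(r/v)^{1/2}$. A second difference of the free kernel is a convolution of two first differences at half the time, so its norm is at most $Cr/v$.

The full first and second differences of the kernel are thus bounded by $C(r/v)^\alpha$, with $\alpha=\frac12$ and $\alpha=\theta$, respectively. We insert this into \eqref{eq:killed} with $v=t-s$, using the trivial bound for $v\leq2r$. After multiplication by $t^m$ we obtain
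$$C\ell^m(r/U)^\alpha+\frac{C\ell^{m+1}}t\int_0^U\min\{1,(r/v)^\alpha\}\,dv\leq C\ell^{m+1}(r/U)^\alpha.$$
This proves the lemma.\qed

\section{Proof of Lemma \ref{lem:profile}}\label{app:profile}
We first define the continuum version of \eqref{eq:term}. A walk from $X_a$ is replaced by a Gaussian point with mean $X_a$ and covariance $uI$. The merged point from $X_a,X_b$ is replaced by a Gaussian point with mean $(X_a+X_b)/2$ and covariance $uI/2$. Call the resulting vector $\bar Y_u$. Let $\bar\mu_u=1/t$ for $\cH$ and $\bar\mu_u=u^{-1}e^{-|X_a-X_b|^2/4u}$ for $\cM$. With $w_i(\tau)=\binom ji(1-\tau)^m\ln^i(1-\tau)$ and $\chi$ as in \eqref{eq:trunc}, set
\begin{equation}\label{eq:Fi}
F_i(t,x)=\int_0^t\bar\mu_u\Big(w_i(u/t)\,\E F(t-u,\bar Y_u)-\chi\,w_i(0)F(t,x)\Big)\,du.
\end{equation}
This expression has the required invariances and does not involve $p$. Let $F_i^\eps$ be the same integral over $[\eps t,(1-\eps)t]$, where $0<\eps\leq\frac14$.

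\emph{Step 1: $F_i$ is a profile.} Let $t\in[\frac12,2]$ and write $\Delta=\Delta(x)$. For $\lambda\leq1$ we have $\PP(\Delta(\bar Y_u)<\lambda)\leq C\lambda^2/u$. By scaling and the first bound in \eqref{eq:profile},
\begin{equation}\label{eq:L2F}
\E|F(t-u,\bar Y_u)|^2\leq C(1+|\ln u|)^C.
\end{equation}
We claim that for some $\nu'>0$
\begin{equation}\label{eq:Feps}
|F_i-F_i^\eps|\leq C\eps^{\nu'}\Delta^{-C}.
\end{equation}
Near $u=t$ the weight $\bar\mu_u$ is bounded. Near $u=0$, in the non-singular case, $\bar\mu_u\leq C\Delta^{-2}$. In both situations \eqref{eq:L2F} suffices.

In the singular case $\bar\mu_u=1/u$, and it is enough to show that
$$|\E F(t-u,\bar Y_u)-F(t,x)|\leq Cu^{\nu'}\Delta^{-C}\qquad\text{for }u\leq t/4.$$
If $u^{1/4}>\Delta/4$, this follows from \eqref{eq:L2F}. Otherwise we use the second bound in \eqref{eq:profile} on the event $|\bar Y_u-x|\leq u^{1/4}$. The complement has probability at most $Cu^{1/2}$, and there we use \eqref{eq:L2F} and the Cauchy--Schwarz inequality. This proves \eqref{eq:Feps}, and also the convergence of \eqref{eq:Fi}.

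By \eqref{eq:L2F}, $|F_i^\eps|\leq C(1+|\ln\eps|+|\ln\Delta|)^C$. Choosing $\eps$ to be a high power of $\Delta/2$ gives the first bound in \eqref{eq:profile} for $F_i$.

For the second bound, write the first part of $F_i^\eps$ as an integral of $F(s,y)$ against a kernel, with $s=t-u$. Then $(t,x)$ enters only through the limits of integration, the weights and the Gaussian density. Differentiating these and using \eqref{eq:L2F} shows that this part is Lipschitz with constant $C\eps^{-C}$. The other part is $F$ times a constant of size $O(|\ln\eps|)$. With $\lambda=|t-t'|+|x-x'|\leq1$, and taking $\nu\leq1$, we get
$$|F_i(t,x)-F_i(t',x')|\leq C(\eps^{\nu'}+\eps^{-C}\lambda^\nu)\min\{\Delta(x),\Delta(x')\}^{-C}.$$
Choosing $4\eps$ to be a small power of $\lambda$ gives the second bound. For $\lambda>1$ it follows from the first.

\emph{Step 2: comparison with the lattice.} Let $x\in\cG_k(t)$ and fix an accuracy $\ell^{-M'}$. We start from \eqref{eq:trunc} for $f=\ell^jF$, with $\eps=\ell^{-k_1}$. On the interval of integration,
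$$\ell(t-u)^j=\sum_{i<M}\binom ji\ell^{j-i}\ln^i(1-u/t)+O\big(\ell^{j-M}(\ln\ell)^M\big).$$
As in the proof of Lemma \ref{lem:op2}, the remainder contributes $O(\ell^{j-M+\sigma})$.

Next spread the measure $\mu_u\PP(Y_u=\cdot)$ uniformly over the cells of the lattice. Since $u\geq t\ell^{-k_1}$, the bounds \eqref{eq:lclt} and \eqref{eq:tail} show that it differs from $\bar\mu_u\PP(\bar Y_u\in\cdot)$ by $O(t^{-1-c})$ in total variation, uniformly in $x$. On $\cG_{k_2}(t)$ the function $F(t-u,\cdot)$ varies by $O(t^{-c})$ over a cell. For large $k_2$, the complement of $\cG_{k_2}(t)$ contributes $O(\ell^{-M'})$. On the lattice this follows from \eqref{eq:bad}, and in the continuum from the Gaussian analogue of \eqref{eq:bad} together with \eqref{eq:L2F}. Hence
$$\cT(\ell^jF)=\sum_{i<M}\ell^{j-i}F_i^\eps+O(\ell^{j-M+\sigma})+O(\ell^{-M'}).$$
By \eqref{eq:Feps} and scaling, replacing $F_i^\eps$ by $F_i$ costs $O(\ell^{-M'})$ if $k_1$ is large. Since $M'$ is arbitrary, the lemma follows.\qed

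\section{Proof of Corollary \ref{cor:ann}}\label{app:cor}
Let $\xi_t$ be the voter model started from $\{0\}$, and let $m_t=|\xi_t|$. In the coalescing system the origin is occupied if $\xi^0_t$ contains an initial particle. In the annihilating system it is occupied if $\xi^0_t$ contains an odd number of them. With $\psi_t(z)=\E[z^{m_t};m_t>0]$, the two densities are therefore
$$\rho(t)-\psi_t(1-\vartheta)\qquad\text{and}\qquad\tfrac12\big(\rho(t)-\psi_t(1-2\vartheta)\big).$$
It suffices to show that $\psi_t(z)=O(\rho(t)^2)$ for $-1\leq z<1$.

As long as it is positive, $m_t$ jumps by $\pm1$ with equal rates, and these rates are bounded below. From a value at most $k$ it thus reaches $0$ within time $Ck^2$ with probability at least $c$. Since $-\rho'=J_1\leq\rho^2$,
\begin{equation}\label{eq:small}
\PP(0<m_t\leq k)\leq C\big(\rho(t)-\rho(t+Ck^2)\big)\leq Ck^2\rho(t)^2.
\end{equation}
This settles the case $|z|<1$.

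For $z=-1$, condition on $\xi_t\neq\emptyset$. By the isoperimetric inequality there are at least $c\sqrt{m_t}$ pairs $(y,y')$ with $y\in\xi_t$, $y'\notin\xi_t$ and $p(y-y')>0$, at mutual distances larger than the range of $p$. Call a pair isolated if no arrow connects it to another site during the next unit of time. The pairs are isolated independently, each with probability at least $c$.

An isolated pair contributes $1$ to $m_{t+1}$ if there is no arrow between its two sites, and $0$ or $2$ otherwise. Averaging over the arrows within the isolated pairs gives $|\E[(-1)^{m_{t+1}}\,|\,\xi_t]|\leq e^{-c\sqrt{m_t}}$. Hence
$$|\psi_{t+1}(-1)|\leq\E\big[e^{-c\sqrt{m_t}};m_t>0\big]+\rho(t)-\rho(t+1),$$
which is $O(\rho(t+1)^2)$ by \eqref{eq:small} and Lemma \ref{lem:rough}.\qed

\begin{thebibliography}{99}
\bibitem{Arr} R. Arratia, \emph{Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$}, Ann. Probab. 9 (1981), 909--936.
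\bibitem{BK00} J. van den Berg and H. Kesten, \emph{Asymptotic density in a coalescing random walk model}, Ann. Probab. 28 (2000), 303--352.
\bibitem{BK02} J. van den Berg and H. Kesten, \emph{Randomly coalescing random walk in dimension $\geq3$}, in In and Out of Equilibrium, Progr. Probab. 51, Birkh\"auser, 2002.
\bibitem{BG} M. Bramson and D. Griffeath, \emph{Asymptotics for interacting particle systems on $\Z^d$}, Z. Wahrsch. Verw. Gebiete 53 (1980), 183--196.
\bibitem{DP} A. De Masi and E. Presutti, \emph{Mathematical Methods for Hydrodynamic Limits}, Lecture Notes in Math. 1501, Springer, 1991.
\bibitem{DR} J. Dimock and S. G. Rajeev, \emph{Multi-particle Schr\"odinger operators with point interactions in the plane}, J. Phys. A 37 (2004), 9157.
\bibitem{Doi} M. Doi, \emph{Stochastic theory of diffusion-controlled reaction}, J. Phys. A 9 (1976), 1479.
\bibitem{FGJMO} S. Fournais, T. Girardot, L. Junge, L. Morin and M. Olivieri, \emph{The ground state energy of a two-dimensional Bose gas}, Comm. Math. Phys. 405 (2024).
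\bibitem{FNRS} S. Fournais, M. Napi\'orkowski, R. Reuvers and J. P. Solovej, \emph{Ground state energy of a dilute two-dimensional Bose gas from the Bogoliubov free energy functional}, J. Math. Phys. 60 (2019), 071903.
\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang, \emph{Mean field behavior during the Big Bang regime for coalescing random walks}, Ann. Probab. 50 (2022).
\bibitem{Hof} J. Hofmann, \emph{Corrections to reaction-diffusion dynamics above the upper critical dimension}, Phys. Rev. E 105 (2022), 024127.
\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{Lee} B. P. Lee, \emph{Renormalization group calculation for the reaction $kA\to\emptyset$}, J. Phys. A 27 (1994), 2633.
\bibitem{LTZ} J. Lukins, R. Tribe and O. Zaboronski, \emph{Multi-point correlations for two-dimensional coalescing or annihilating random walks}, J. Appl. Probab. 55 (2018), 1158--1185.
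\bibitem{Pel} L. Peliti, \emph{Renormalisation of fluctuation effects in the $A+A\to A$ reaction}, J. Phys. A 19 (1986), L365.
\bibitem{PTZ} A. M. Povolotsky, R. Tribe and O. V. Zaboronski, \emph{Coalescing and annihilating random walks on the ring}, arXiv:2611.21186.
\bibitem{Saw} S. Sawyer, \emph{A limit theorem for patch sizes in a selectively-neutral migration model}, J. Appl. Probab. 16 (1979), 482--495.
\bibitem{WF} A. A. Winkler and E. Frey, \emph{Validity of the law of mass action in three-dimensional coagulation processes}, Phys. Rev. Lett. 108 (2012), 108301.
\end{thebibliography}

\end{document}
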